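\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[allcolors=blue,colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}
\newcommand{\cW}{\mathcal W}
\DeclareMathOperator{\diverg}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Optimal integrability of second derivatives]{Optimal integrability of second derivatives for the parabolic $p$-Laplace equation}
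\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $u$ be a $p$-parabolic function. Feng, Parviainen and Sarsa proved that $D(|Du|^{\frac{p-2+s}{2}}Du)\in L^2_\loc$ for $s>-1$, and that this fails for $s\le-1$. For $p>2$ we find the optimal integrability: the derivative lies in weak $L^q$ with $q=\frac{2(p-1)}{p-2-s}$. This holds for every $-1<s<p-2$, and it continues to hold in an interval below $s=-1$. In particular, the Hessian exists when $p=3$. For $s<-2$ the derivative need not exist even as a measure, so for $p>4$ there are solutions without a weak Hessian. We also obtain partial results for $1<p\le2$.
\end{abstract}
\maketitle

\section{Introduction}
The second order theory of the parabolic $p$-Laplace equation
\begin{equation}\label{eq:pde}
u_t=\diverg(|Du|^{p-2}Du),\qquad 1<p<\infty,
\end{equation}
has been developed mainly in $L^2$. Feng, Parviainen and Sarsa \cite{FPS} showed that the field
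$$V_s(Du)=|Du|^{\frac{p-2+s}{2}}Du$$
has a spatial derivative in $L^2_\loc$ whenever $s>-1$. Their theorem contains results of Lindqvist \cite{Lind} and of Dong, Peng, Zhang and Zhou \cite{DPZZ}; see also Cianchi and Maz'ya \cite{CM}. For $s\le -1$ square integrability fails. This leaves two questions. What is the true integrability of the derivative, and does it exist at all when $s\le-1$? For $s=2-p$, the second question asks whether solutions have a Hessian when $p\ge3$.

The purpose of this paper is to answer the first question for $p>2$ and to go past $s=-1$ in the second. Theorem \ref{thm:main} states that
$$D(V_s(Du))\in L^{q(s),\infty}_\loc,\qquad q(s):=\frac{2(p-1)}{p-2-s},$$
for $s_0<s<p-2$, where $s_0=s_0(n,p)<-1$. The exponent is optimal for each $s$, and $q(-1)=2$. For $2<p<3$ we also give an explicit range below $-1$. In the other direction, the derivative need not exist when $s<-2$. For every $p$ we show that, when $s>\max\{-2,-p\}$, some positive power of the pointwise derivative is integrable. We expect that one can take $s_0=-2$, but we do not prove this.

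The proof is built on the measure that is left over when the differentiated equation is tested with $Du/|Du|$. This measure is responsible for the failure of the $L^2$ estimate at $s=-1$. Our main observation is that it never charges the set where $Du$ and $u_t$ both vanish. This qualitative fact improves itself, through compactness and intrinsic scaling, into an estimate below $L^2$.

We rely on recent progress in the first order theory. The time derivative is bounded by Lee, Lian, Yun and Zhang \cite{LLYZ} for $p>2$, and by Kim and Kim \cite{KK} in the singular case. Lee and Oh \cite{LO} proved the $C^{p'}$ conjecture, and Kim and Yun \cite{KY} used it to show that $u_t$ is H\"older continuous for $p>2$. Given these results, the case $s>-1$ of Theorem \ref{thm:main} is short, and most of our work concerns $s\le-1$. The $L^2$ theorem of \cite{FPS} was carried over to more general operators in \cite{FPS2,FPS3}. For $p$-harmonic functions it holds when $s>-1-\frac{p-1}{n-1}$ by Sarsa \cite{Sarsa}, and in a larger range by Kim \cite{Kim}. The closest elliptic counterparts of our $L^q$ results are those of Damascelli and Sciunzi \cite{DS}, where the exponent $\frac{p-1}{p-2}$ appears for sources of one sign, and the estimates for the flux in \cite{DNCZ}. In our setting the source is $u_t$, which may vanish and change sign.

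\section{Preliminaries and main results}
Let $n\ge2$; the case $n=1$ follows by adding a dummy variable. Let $\Om\subset\R^n$ be open and $\Om_T=\Om\times(0,T)$. Points are written $z=(x,t)$, and $D$ denotes differentiation in $x$. For $\lambda,r>0$ set
$$Q^\lambda_r(z)=B_r(x)\times(t-\lambda^{2-p}r^2,\,t+\lambda^{2-p}r^2),\qquad Q_r=Q^1_r(0).$$
If $Q=Q^\lambda_r(z)$, then $\theta Q$ means $Q^\lambda_{\theta r}(z)$. We put $p'=p/(p-1)$, and $q(s)=\infty$ for $s\ge p-2$. The space $L^{q,\infty}$ consists of the functions $g$ with $\sup_{\tau>0}\tau^q|\{|g|>\tau\}|<\infty$.

\begin{definition}
A continuous function $u\in L^p_\loc(0,T;W^{1,p}_\loc(\Om))$ is a \emph{weak solution} to \eqref{eq:pde}, or \emph{$p$-parabolic}, if
$$\int_{\Om_T}\big(|Du|^{p-2}\la Du,D\phi\ra-u\phi_t\big)\,dz=0\qquad\text{for all }\phi\in C_0^\infty(\Om_T).$$
\end{definition}

Let $\cS$ be the class of $p$-parabolic functions in $Q_1$ with $u(0)=0$ and $|Du|\le1$. By the equation, they are uniformly bounded. If $u$ is $p$-parabolic and $|Du|\le\lambda$ in $Q=Q_r^\lambda(z_0)$, then
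$$u_Q(x,t):=\frac{u(x_0+rx,\,t_0+\lambda^{2-p}r^2t)-u(z_0)}{\lambda r}$$
belongs to $\cS$. Gradients of solutions are locally bounded, so local statements need only be proved in $\cS$. We set $V_s(0)=0$ and
$$P=\{Du\ne0\},\qquad W_s=|Du|^{\frac{p-2+s}{2}}|D^2u|\ \text{ in }P,\qquad W_s=0\ \text{ outside }P.$$

We use the following known results. All bounds are uniform over $u\in\cS$ on each compact subset of $Q_1$.
\begin{enumerate}
\item[(R1)] $Du$ is H\"older continuous \cite{DF,IJS}. By Schauder theory, $u$ is therefore smooth in $P$, and its derivatives of every order are bounded on $\{|Du|\ge\delta\}$ for each $\delta>0$.
\item[(R2)] $W_s\in L^2_\loc$ for $s>-1$ \cite{FPS}.
\item[(R3)] $u_t$ is bounded \cite[Theorem 1.1]{LLYZ}, \cite[Theorem 1.2]{KK}.
\item[(R4)] Let $p>2$. Then $u_t$ is H\"older continuous \cite[Theorem 1.1]{KY}. Moreover, by \cite[Theorem 1.2]{LLYZ} and \cite[Theorem 1.1]{LO},
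\begin{equation}\label{eq:Cp}
|Du(x,t)-Du(x',t')|\le C\big(|x-x'|^{\frac1{p-1}}+|t-t'|^{\frac1p}\big).
\end{equation}
\end{enumerate}
The papers \cite{KK,KY,LO} are recent preprints, and the proof in \cite{LO} is computer assisted. Among our theorems, only Theorem \ref{thm:main} uses (R4).

Suppose that $s>-p$ and $W_s\in L^1_\loc$. Then the weak derivative $D(V_s(Du))$ exists, and its norm is comparable to $W_s$. To see this, multiply $V_s(Du)$ by $\chi(|Du|/\eta)$, where $\chi$ is smooth, vanishes near $0$ and equals $1$ on $[1,\infty)$. The derivative of the product is bounded by $CW_s$, and we let $\eta\to0$. Hence it is enough to estimate $W_s$.

\subsection{Main results}

\begin{theorem}\label{thm:main}
Let $p>2$. There is $s_0=s_0(n,p)<-1$ such that the following holds for every weak solution $u\colon\Om_T\to\R$ to \eqref{eq:pde}. If $s_0<s<p-2$, then $D(V_s(Du))$ exists and belongs to $L^{q(s),\infty}_\loc(\Om_T)$. Whenever $|Du|\le\lambda$ in $Q=Q^\lambda_r(z_0)\subset\Om_T$, we have
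\begin{equation}\label{eq:main}
\Big|\Big\{z\in\tfrac14Q:\ |D(V_s(Du))|>\tau\,\frac{\lambda^{\frac{p+s}2}}{r}\Big\}\Big|\le \frac{C\,|Q|}{\tau^{q(s)}}\qquad\text{for all }\tau>0,
\end{equation}
where $C=C(n,p,s)$. If $s\ge p-2$, then $D(V_s(Du))$ is locally bounded.
\end{theorem}

Since $q(s)>2$ for $s>-1$, this improves (R2) throughout its range when $p>2$. The number $s_0$ comes from a compactness argument. For $p<3$ there is also an explicit range.

\begin{theorem}\label{thm:explicit}
Let $2<p<3$ and
$$\max\Big\{\frac p3-2,\ -1-\frac{p-1}{n-1}\Big\}<s\le-1.$$
Then $D(V_s(Du))\in L^q_\loc(\Om_T)$ for every weak solution $u$ and every $1\le q<q(s)$.
\end{theorem}

The next theorem includes the singular case.

\begin{theorem}\label{thm:allp}
Let $1<p<\infty$ and let $u\colon\Om_T\to\R$ be a weak solution to \eqref{eq:pde}.
\begin{enumerate}
\item[(i)] If $s>\max\{-2,-p\}$, then $W_s\in L^\gamma_\loc$ for some $\gamma=\gamma(n,p,s)>0$.
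\item[(ii)] For every $1\le q<2$ there is $\eps=\eps(n,p,q)>0$ such that $D(V_s(Du))\in L^q_\loc$ for all $s>-1-\eps$.
\item[(iii)] There is $q_1=q_1(n,p)>2$ such that $D(V_s(Du))\in L^q_\loc$ whenever $s>-1$ and $1\le q<\min\{q(s),q_1\}$.
\end{enumerate}
\end{theorem}

\begin{remark}[Sharpness of the exponent]\label{rem:ridge}
The example of \cite{DPZZ,FPS} is, up to normalization,
$$u(x,t)=t+|x_1|^{p'}/p'.$$
For $s<p-2$ it has $W_s=\frac1{p-1}|x_1|^{-1/q(s)}\notin L^{q(s)}_\loc$. Thus $q(s)$ is optimal in all three theorems.

For $p<2$, some finite bound $q_1$ is necessary. Indeed, there is a planar $p$-harmonic function whose flux is homogeneous of degree $\frac16(p+\sqrt{p^2+12p-12})<1$; see \cite{IM}.
\end{remark}

\begin{remark}[Counterexample for $s<-2$]\label{rem:dust}
Let $p>2$. Let $\mathcal B$ be a Barenblatt solution of small mass, shifted in time so that $\mathcal B$ and $D\mathcal B$ are bounded in $\R^n\times(0,1)$ and vanish for $|x|\ge\frac12$. Choose disjoint balls $B_{r_j}(x_j)\subset B_1$ such that
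$$\sum_j r_j^{\,n-\eps}=\infty\qquad\text{for every }\eps>0.$$
For instance, take disjoint cubes of side $c2^{-k}$, divide the $k$th cube into $2^{nk^2}$ equal cubes, and inscribe a ball in each. Put
$$u(x,t)=\sum_j r_j^{\frac p{p-2}}\,\mathcal B\Big(\frac{x-x_j}{r_j},t\Big).$$
The terms are solutions with disjoint supports. The series converges uniformly together with its gradient, so $u$ is $p$-parabolic. For every $\gamma>0$, scaling gives
$$\int_{B_1\times(\frac14,\frac34)}W_s^\gamma\,dz=c\sum_j r_j^{\,n+\gamma\frac{s+2}{p-2}},\qquad c\in(0,\infty].$$
The sum diverges if $s<-2$. Hence the bound $-2$ in Theorem \ref{thm:allp}(i) cannot be lowered. Taking $\gamma=1$, we see that $D(V_s(Du))$ is not a Radon measure for $s<-2$. In particular, $s_0\ge-2$.
\end{remark}

\begin{corollary}[Hessian]
If $2<p\le3$, every $p$-parabolic function has a weak Hessian in $L^{\frac{p-1}{p-2},\infty}_\loc$, and the exponent is optimal. If $p>4$, there is a $p$-parabolic function whose distributional Hessian is not a Radon measure.
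\end{corollary}
\begin{proof}
For $s=2-p$ we have $V_s(Du)=Du$ and $q(s)=\frac{p-1}{p-2}$. If $p\le3$, then $s\ge-1>s_0$, and we apply Theorem \ref{thm:main} and Remark \ref{rem:ridge}. If $p>4$, then $s<-2$, and we apply Remark \ref{rem:dust}.
\end{proof}

We do not know whether Theorem \ref{thm:main} holds for all $s>-2$. In particular, we do not settle the existence of the Hessian in the whole range $3<p\le4$.

\section{Idea of the proof}\label{sec:idea}
From now on we write
$$m=p-1,\quad \mu=|Du|,\quad f=\mu^m,\quad F=\mu^{p-2}Du,\quad w=u_t.$$
In the open set $P$, where $u$ is smooth, we also set
$$\nu=Du/\mu,\qquad \mathbf a=\mu^{p-2}\big(I+(p-2)\nu\otimes\nu\big),\qquad J=\mathbf aD\mu.$$
We put $J=0$ outside $P$. As in \cite{FPS}, we differentiate the equation to get $(u_{x_k})_t=\diverg(\mathbf aDu_{x_k})$. Note that $Du_{x_k}=\mu D\nu_k+\nu_kD\mu$ and $\sum_k\nu_kD\nu_k=0$. Multiplying by $\nu_k$ and summing, we obtain in $P$
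\begin{equation}\label{eq:kato}
\diverg J-\mu_t=\sigma:=\mu\sum_k\la\mathbf aD\nu_k,D\nu_k\ra\ge0,
\end{equation}
together with
\begin{equation}\label{eq:split}
\mu\sigma+\la\mathbf aD\mu,D\mu\ra=\sum_k\la\mathbf aDu_{x_k},Du_{x_k}\ra .
\end{equation}
Identity \eqref{eq:kato} is the basic identity of \cite{FPS} at the forbidden value $s=-1$. Across the critical set, $\cD:=\diverg J-\mu_t$ is a nonnegative measure which may have a singular part. In Remark \ref{rem:ridge} it is twice the surface measure on $\{x_1=0\}$.

Let $p>2$. We shall see that $DF$ is bounded, and that Theorem \ref{thm:main} follows from the estimate
\begin{equation}\label{eq:level}
\int_{Q_{1/4}\cap\{f<\Lambda\}}|DF|^q\,dz\le C\Lambda\qquad\text{for all }\Lambda>0,\ u\in\cS,
\end{equation}
for some $q<2$. For $q=2$ this follows from \eqref{eq:kato}. Lowering $q$ costs something only where $|DF|$ is small. Since $|u_t|\le\sqrt n\,|DF|$, the difficulty is located at
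$$Z:=\{Du=0,\ u_t=0\}.$$
Rescaling \eqref{eq:level} to a cylinder $Q_r^\lambda$ multiplies the constant by $\lambda r^n(\lambda^m/r)^{q-2}$. Suppose that $Z$ can be covered by finitely many cylinders, on which $\mu\le\lambda_i$, with $\sum\lambda_ir_i^n$ small. Then the sum of these factors remains small for $q$ slightly below $2$. The contribution of $Z$ can therefore be absorbed, and compactness of $\cS$ makes the choice of $q$ uniform.

Such covers exist if $\cD(Z)=0$. If $\cD(Z)>0$, a blow-up produces a solution whose measure $\cD$ is nonzero and lives entirely on $Z$. By \eqref{eq:kato}, that solution is one-dimensional in each component of $P$. We rule it out by showing that its free boundary cannot retreat.

\section{Detailed proof}
In Sections \ref{sec:measure}--\ref{sec:iteration} we assume $p>2$. By (R1) and (R4), the class $\cS$ is then compact with respect to local $C^1$ convergence in $(x,t)$. By (R1), the convergence is smooth on compact subsets of the set $P$ of the limit.

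\subsection{The measure $\cD$}\label{sec:measure}

\begin{lemma}\label{lem:lip}
The functions $DF$ and $J$ are locally bounded in $Q_1$, uniformly for $u\in\cS$.
\end{lemma}
\begin{proof}
We use a standard rescaling; compare \cite{NT}. Let $z$ lie in a fixed compact set, and let $\lambda=\mu(z)>0$ and $r=c\lambda^m$. The cylinder $Q=Q^{2\lambda}_r(z)$ has half-length at most $c^2\lambda^p$ in time. For small $c$, \eqref{eq:Cp} gives $\mu\le2\lambda$ in $Q$. Then $u_Q\in\cS$ and $|Du_Q(0)|=\frac12$, so (R1) gives $|D^2u(z)|\le C\lambda/r$. Thus $W_{p-2}\le C$. Finally, $|DF|+|J|\le CW_{p-2}$.
\end{proof}

For $\lambda>0$ let $g_\lambda(\tau)=\min\{\tau/\lambda,1\}$, and let $G_\lambda$ be its primitive with $G_\lambda(0)=0$. Define
$$\cD_\lambda=g_\lambda(\mu)\sigma+\lambda^{-1}\mathbf 1_{\{\mu<\lambda\}}\la\mathbf aD\mu,D\mu\ra\quad\text{in }P,$$
and $\cD_\lambda=0$ elsewhere. We have $\mathbf a\ge\mu^{p-2}I$, and $D\mu=0$ a.e.\ on $\{\mu=\lambda\}$. So \eqref{eq:split} gives
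\begin{equation}\label{eq:Dlower}
\cD_\lambda\ge\lambda^{-1}W_0^2\qquad\text{a.e. in }\{\mu\le\lambda\}.
\end{equation}

\begin{lemma}\label{lem:measure}
Let $u\in\cS$. Then $\cD=\diverg J-\mu_t$ is a nonnegative Radon measure, equal to $\sigma\,dz$ in $P$, and $\cD_\lambda\,dz\to\cD$ weakly as $\lambda\to0$. For each compact set $K\subset Q_1$ and all $\lambda,\Lambda>0$,
\begin{equation}\label{eq:q2}
\int_K\cD_\lambda\,dz+\cD(K)\le C,\qquad \int_{K\cap\{f<\Lambda\}}|DF|^2\,dz\le C\Lambda,
\end{equation}
with $C=C(n,p,K)$. If $u_j\to u$ in $\cS$, then $\cD[u_j]\to\cD[u]$ weakly.
\end{lemma}
\begin{proof}
Multiply \eqref{eq:kato} by $(\min\{\mu,\lambda\}-\delta)_+/\lambda$, which vanishes near $\{\mu=0\}$, and let $\delta\to0$. By Lemma \ref{lem:lip} and monotone convergence,
$$\int\cD_\lambda\phi\,dz=\int\big(G_\lambda(\mu)\phi_t-g_\lambda(\mu)\la J,D\phi\ra\big)\,dz\qquad\text{for }0\le\phi\in C_0^\infty(Q_1).$$
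The right hand side is bounded uniformly in $\lambda$ and $u$, and it tends to $\cD(\phi)$ as $\lambda\to0$. This proves the first statement and the first bound. For the second bound, use \eqref{eq:Dlower} with $\lambda^m=\Lambda$ and $|DF|^2\le C\mu^{p-2}W_0^2$.

Let $u_j\to u$. Then $J[u_j]\to J[u]$ uniformly on $K\cap\{\mu\ge\lambda\}$. On $K\cap\{\mu<\lambda\}$, both fields have $L^2$ norm at most $C\lambda^{m/2}$ for large $j$. So $J[u_j]\to J[u]$ in $L^1_\loc$, and the measures converge.
\end{proof}

Under the passage from $u$ to $u_Q$, with $Q=Q^\lambda_r$, the $\cD$-measure of corresponding sets is divided by $\lambda r^n$.

\subsection{The measure does not charge $Z$}
We first describe the possible blow-up limits.

\begin{lemma}\label{lem:rigid}
If $u\in\cS$ and $\cD(Q_{1/2}\setminus Z)=0$, then $\cD(Q_{1/2})=0$.
\end{lemma}
\begin{proof}
We work inside $Q_{1/2}=B\times I$.

\emph{Step 1: one-dimensional structure.} Since $\sigma=0$, we have $D\nu=0$ in $P$. Then $D^2u=\nu\otimes D\mu$, and symmetry forces $D\mu$ to be parallel to $\nu$. At a fixed time, $u$ is thus locally a function of $\la x,\nu\ra$, and so is $w=\diverg F$. Hence $Du_t=Dw$ is parallel to $\nu$, and $\nu_t=0$. Therefore $\nu$ is constant on each component of $P$, and in $P$
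\begin{equation}\label{eq:1d}
J=w\nu,\qquad w=\partial_\nu f,\qquad f_t=m\mu^{p-2}\partial_\nu^2f .
\end{equation}
Moreover, if $z_0\in P$, then $Du(\cdot,t_0)$ is constant on the section
$$\{x\in B:\la x-x_0,\nu(z_0)\ra=0\}.$$
Indeed, the section is connected, and its subset where $Du(\cdot,t_0)=Du(z_0)$ is open and closed.

\emph{Step 2: $w=0$ wherever $\mu=0$.} Suppose that $\mu(z_0)=0$ and $|w|\ge c>0$ in a ball $U$ about $z_0$. Then $\cD(U)=0$. Since $\diverg F=w\ne0$, there are points $z_1\in P$ arbitrarily close to $z_0$. Fix one and put $e=\nu(z_1)$. Let $\Sigma\Subset P$ be a small $n$-dimensional disc in space-time, centered at $z_1$ and orthogonal to $(e,0)$.

From each point of $\Sigma$, move in the direction $-\operatorname{sgn}(w)e$. As long as $\mu>0$, the function $f$ decreases at rate $|w|\ge c$, by \eqref{eq:1d}. If $z_1$ is close enough to $z_0$ and $\Sigma$ is small, all these segments reach $\{\mu=0\}$ inside a compact set $K\subset U$. Along them, $\la\mathbf aD\mu,D\mu\ra=|w||\partial_e\mu|$. By Fubini's theorem,
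$$\int_K\cD_\lambda\,dz\ge c\,\mathcal H^n(\Sigma)\qquad\text{for }\lambda<\inf_\Sigma\mu.$$
Weak convergence gives $\cD(K)>0$, a contradiction.

\emph{Step 3: if $\mu(x_0,t_0)>0$, then $\mu(x_0,t)>0$ for all later $t\in I$.} Put $e=\nu(x_0,t_0)$ and $g(y,t)=f(x_0+ye,t)$. Choose $\ell>0$ such that $x_0\pm\ell e\in B$ and $g(\cdot,t_0)>0$ on $[-\ell,\ell]$. Set
$$k=\frac{\pi}{2\ell},\qquad \underline g(y,t)=\eps\exp\big(-2mk^2(t-t_0)\big)\cos(ky),$$
with $\eps$ so small that $g>\underline g$ on $[-\ell,\ell]$ at time $t_0$. Suppose that this strict inequality first fails at a point $(y_1,t_1)$. Then $g\ge\underline g>0$ on $(-\ell,\ell)\times[t_0,t_1]$, so $\nu=e$ there.

If $|y_1|<\ell$, then at $(y_1,t_1)$ we have $g_t\le-2mk^2g$ and $g_{yy}\ge-k^2g$. This contradicts \eqref{eq:1d}, because $\mu\le1$. If $|y_1|=\ell$, then $g(y_1,t_1)=0$, and Step 2 gives $w=0$ at that point. Since $g_y=w$ and $w$ is continuous, $g(y,t_1)=o(\ell-|y|)$ as $y\to y_1$. This contradicts $g\ge\underline g$.

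\emph{Step 4.} Fix $t_2\in I$ and let $I'=I\cap(-\infty,t_2)$. By Step 1, each component $S$ of $\{x\in B:\mu(x,t_2)>0\}$ is the intersection of $B$ with a slab orthogonal to a unit vector $e=\nu$. By Steps 2 and 3, for $t\in I'$ we have $\mu=w=0$ outside the union of these components. Step 3 also joins every point of $P\cap(S\times I')$ to $S\times\{t_2\}$ inside $P$. Hence $Du=\mu e$ and $J=we$ throughout $S\times I'$. For $\phi\in C_0^\infty(B\times I')$,
$$\int_{S\times I'}\big(\mu\phi_t-\la J,D\phi\ra\big)\,dz=\int_{S\times I'}(\partial_eu\,\phi_t-u_t\,\partial_e\phi)\,dz.$$
Since $u\in C^1$, we may mollify $u$ and integrate by parts. The last integral then reduces to integrals of $\pm u_t\phi$ over the faces $(\partial S\cap B)\times I'$, where $u_t=0$. Summing over the countably many $S$ gives $\cD(\phi)=0$. As $t_2$ is arbitrary, the lemma follows.
\end{proof}

Next we construct covers whose size is controlled by $\cD$.

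\begin{lemma}\label{lem:cover}
Let $u\in\cS$ and $K=Z\cap\overline{Q_{1/2}}$. There are numbers $\lambda_k\to0$ and finite families $\cW_k$ of cylinders $Q=Q^{\lambda_k}_{r_Q}\subset Q_{3/4}$, centered in $K$, with the following properties.
\begin{enumerate}
\item[(a)] $\mu\le\lambda_k$ in each $Q\in\cW_k$, and the diameters tend to zero uniformly as $k\to\infty$.
\item[(b)] The cylinders $\frac1{40}Q$ cover $K$, and the cylinders $\frac12Q$ have overlap bounded by $C(n)$.
\item[(c)] $E_k:=\sum_{Q\in\cW_k}\lambda_kr_Q^n$ satisfies $\limsup_{k\to\infty}E_k\le C(n,p)\,\cD(K)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\lambda_k=\theta^k$, with $\theta\in(0,1)$ to be chosen. The cylinders $Q_r^{\lambda_k}$ are the balls of the metric
$$d_k(z,z')=\max\big\{|x-x'|,\,(\lambda_k^{p-2}|t-t'|)^{1/2}\big\},$$
and $d_k\le\theta^{-(p-2)/2}d_{k+1}$. Put $c_0=\frac1{100}\theta^{(p-2)/2}$. For $z\in K$ define
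$$r_0(z)=\tfrac14,\qquad r_{k+1}(z)=\min\big\{c_0r_k(z),\ d_{k+1}(z,\{\mu>\lambda_{k+1}\})\big\},$$
and $Q(k,z)=Q^{\lambda_k}_{r_k(z)}(z)$. By induction, $r_k$ is positive and $1$-Lipschitz with respect to $d_k$. Also $\mu\le\lambda_k$ in $Q(k,z)$, and $Q(k+1,z)\subset\frac1{100}Q(k,z)$.

Let $\cW_k$ be a maximal family of the $Q(k,z)$ such that the cylinders $\frac1{100}Q(k,z)$ are disjoint. It is finite, and (a) holds. Maximality and the Lipschitz property show that the $\frac1{40}Q$ cover $K$. If $\frac12Q$ meets $\frac12Q'$, then $r_Q\le3r_{Q'}$, and a volume count bounds the overlap. This proves (b).

Fix $Q\in\cW_k$ with radius $r$. Call $Q'\in\cW_{k+1}$ a child of $Q$ if its center $z'$ lies in $\frac1{40}Q$. Every member of $\cW_{k+1}$ is a child of some $Q$. For a child we have $r_k(z')\ge r/2$ and $\frac1{100}Q(k,z')\subset\frac14Q$. The cylinders $\frac1{100}Q'$ are disjoint and lie in $Q$, so $\sum r_{Q'}^{n+2}\le C(n)\theta^{p-2}r^{n+2}$. Consequently, if all children satisfy $r_{Q'}\ge\vartheta r$, then
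\begin{equation}\label{eq:children}
\sum_{\text{children}}\lambda_{k+1}r_{Q'}^n\le C(n)\,\theta^{p-1}\vartheta^{-2}\,\lambda_kr^n.
\end{equation}

Suppose first that $\mu\le\lambda_{k+1}$ in $\frac14Q$. Then $r_{Q'}=c_0r_k(z')\ge c_0r/2$, and the right hand side of \eqref{eq:children} is $C(n)\theta\lambda_kr^n$. We fix $\theta$ so that this is at most $\frac12\lambda_kr^n$.

Suppose next that $\mu>\lambda_{k+1}$ somewhere in $\frac14Q$. Since $\mu(z')=0$, (R1) applied to $u_Q$ gives $r_{Q'}\ge\vartheta r$ with $\vartheta=\vartheta(n,p)>0$. So the sum in \eqref{eq:children} is at most $C\lambda_kr^n$. We claim that
\begin{equation}\label{eq:energy}
\int_{Q_{1/2}}W_0[u_Q]^2\,dz\ge c(n,p)>0 .
\end{equation}
Otherwise, compactness yields $v\in\cS$ with $Dv(0)=0$, $\sup_{Q_{1/4}}|Dv|\ge\theta$ and $W_0[v]=0$ in $Q_{1/2}$. Then $DF[v]=0$ and $v_t=0$ in $Q_{1/2}$. So $Dv$ is constant there, which is impossible. Scaling \eqref{eq:energy} back and using \eqref{eq:Dlower}, we get $\lambda_kr^n\le C\int_{\frac12Q}\cD_{\lambda_k}\,dz$.

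Let $U_k$ be the union of the cylinders in $\cW_k$. The two cases and (b) give
$$E_{k+1}\le\tfrac12E_k+C\int_{U_k}\cD_{\lambda_k}\,dz .$$
The sets $U_k$ shrink to $K$. By weak convergence, the upper limit of the last integral is at most $\cD(K)$. This implies (c).
\end{proof}

\begin{proposition}\label{prop:null}
For every $u\in\cS$ we have $\cD(Z\cap\overline{Q_{1/2}})=0$.
\end{proposition}
\begin{proof}
Suppose that $\delta:=\cD(K)>0$, in the notation of Lemma \ref{lem:cover}. Since $\cD(U_k\setminus K)\to0$, there are positive numbers $\eps_k\to0$ such that, for large $k$,
$$\sum_{Q\in\cW_k}\lambda_kr_Q^n\le C\delta,\qquad \sum_{Q\in\cW_k}\cD(\tfrac12Q\setminus Z)\le\eps_k\delta,\qquad \sum_{Q\in\cW_k}\cD(\tfrac14Q)\ge\delta .$$
Hence some $Q\in\cW_k$ satisfies
$$C^{-1}\lambda_kr_Q^n+\eps_k^{-1}\cD(\tfrac12Q\setminus Z)\le2\,\cD(\tfrac14Q).$$
Put $v_k=u_Q\in\cS$. By scaling and \eqref{eq:q2},
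$$\cD[v_k](Q_{1/4})\ge\frac1{2C},\qquad \cD[v_k]\big(Q_{1/2}\setminus Z[v_k]\big)\to0 .$$
A subsequence converges to some $v\in\cS$, and Lemma \ref{lem:measure} gives $\cD[v](\overline{Q_{1/4}})>0$. Let $U\Subset Q_{1/2}\setminus Z[v]$ be open. By $C^1$ convergence, $U$ does not meet $Z[v_k]$ for large $k$ in the subsequence. Therefore $\cD[v](U)=0$. So $\cD[v](Q_{1/2}\setminus Z[v])=0$, which contradicts Lemma \ref{lem:rigid}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:iteration}

\begin{proposition}\label{prop:level}
There is $q_0=q_0(n,p)\in(1,2)$ such that \eqref{eq:level} holds with $q=q_0$ and $C=C(n,p)$.
\end{proposition}
\begin{proof}
Let $u\in\cS$. By Proposition \ref{prop:null}, the sums $E_k$ of Lemma \ref{lem:cover} tend to zero. Take $k$ large. Replace each $Q^{\lambda_k}_r\in\cW_k$ by the concentric cylinder $Q^{\lambda}_r$, where $\lambda=2^{1/(p-2)}\lambda_k>\lambda_k$. This halves its length in time. We obtain $\lambda\le1$ and finitely many cylinders $Q^{(i)}=Q^{\lambda}_{r_i}(z_i)\subset Q_{3/4}$ such that $\sum_i\lambda r_i^n\le\frac14$ and the $\frac14Q^{(i)}$ cover $Z\cap\overline{Q_{1/4}}$.

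There are then $\delta>0$ and a neighborhood of $u$ in $\cS$ in which every $v$ satisfies
\begin{equation}\label{eq:stable}
|Dv|\le\lambda\ \text{ in each }Q^{(i)},\qquad \max\{|Dv|,|v_t|\}\ge\delta\ \text{ in }\overline{Q_{1/4}}\setminus\bigcup_i\tfrac14Q^{(i)} .
\end{equation}
Finitely many of these neighborhoods cover $\cS$. We can therefore use a single $\delta$, and choose $q=q_0\in(1,2)$ so close to $2$ that
\begin{equation}\label{eq:half}
\sum_i\lambda r_i^n(\lambda^m/r_i)^{q-2}\le\tfrac12
\end{equation}
for each of the finitely many families.

For $\Lambda_0>0$ set
$$I(v,\Lambda)=\frac1\Lambda\int_{Q_{1/4}\cap\{f<\Lambda\}}|DF|^q\,dz,\qquad M=\sup_{v\in\cS,\ \Lambda\ge\Lambda_0}I(v,\Lambda),$$
where $f$ and $F$ refer to $v$. By Lemma \ref{lem:lip}, $M<\infty$. Let $v\in\cS$ and $\Lambda\ge\Lambda_0$, and take a family satisfying \eqref{eq:stable}. By scaling, the contribution of $\frac14Q^{(i)}$ to $I(v,\Lambda)$ is at most
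$$\lambda r_i^n(\lambda^m/r_i)^{q-2}\,I\big(v_{Q^{(i)}},\Lambda/\lambda^m\big).$$
Since $\Lambda/\lambda^m\ge\Lambda_0$, these contributions add up to at most $M/2$ by \eqref{eq:half}.

Consider the remaining points. Where $|v_t|\ge\delta$, we have $|DF|\ge\delta/\sqrt n$ a.e., so $|DF|^q\le C|DF|^2$ and \eqref{eq:q2} applies. Points with $|Dv|\ge\delta$ contribute only if $\Lambda>\delta^m$, and then Lemma \ref{lem:lip} applies. Thus $M\le C+M/2$, with $C$ independent of $\Lambda_0$. We conclude by letting $\Lambda_0\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By scaling we may assume that $u\in\cS$. For $s\ge p-2$ the claim follows from Lemma \ref{lem:lip}.

Define $s_0\in(-p,-1)$ by $q(s_0)=q_0$. Let $s_0<s<p-2$, so that $q:=q(s)>q_0$. In $P\cap Q_{1/4}$,
$$W_s\le f^{-1/q}|DF|\le C_0f^{-1/q}.$$
Hence $W_s>\tau$ implies $0<f<\Lambda:=(C_0/\tau)^q$. If in addition $2^{-j-1}\Lambda\le f<2^{-j}\Lambda$, then $|DF|\ge C_02^{-(j+1)/q}$. Proposition \ref{prop:level} and Chebyshev's inequality give
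$$|\{W_s>\tau\}\cap Q_{1/4}|\le C\sum_{j\ge0}2^{jq_0/q}\,2^{-j}\Lambda\le C\tau^{-q}.$$
Since $q>1$, the function $W_s$ is integrable. So $D(V_s(Du))$ exists and satisfies \eqref{eq:main}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:explicit}}
We first record some identities which hold in $P$ for every $p>1$. Let $H$ be the restriction of the form $D^2u$ to $\nu^\perp$, and put
$$X=\tr H,\qquad Y=\la D^2u\,\nu,\nu\ra,\qquad b=D^2u\,\nu-Y\nu,\qquad \xi=X+mY .$$
Then $|D^2u|^2=|H|^2+2|b|^2+Y^2$, and the equation reads $\xi=\mu w/f$. Define
$$\Gamma_\kappa=|H|^2-X^2+\kappa m(|b|^2-XY)=|H|^2-(1-\kappa)X^2+\kappa m|b|^2-\kappa X\xi .$$
We have $X^2\le(n-1)|H|^2$ and $mY=\xi-X$. Young's inequality therefore gives
\begin{equation}\label{eq:elliptic}
\Gamma_\kappa\ge c|D^2u|^2-C\xi^2\qquad\text{for }\ \tfrac{n-2}{n-1}<\kappa_0\le\kappa\le3,
\end{equation}
with constants depending on $n$, $p$ and $\kappa_0$. This is the inequality of Sarsa \cite{Sarsa}, with a source term.

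For a positive function $\omega(f)$, put $\kappa=f\omega'/\omega$. Direct differentiation gives the two divergence structures of \cite{FPS2}:
\begin{align}
\diverg\big(\omega\mu^{-2}(D^2uDu-\Delta uDu)\big)&=\omega\mu^{-2}\,\Gamma_\kappa,\label{eq:div1}\\
w\,\diverg(\omega f^{-1}\nu)&=\omega\mu^{-2}\,\xi\big(X+(\kappa-1)mY\big).\label{eq:div2}
\end{align}
The sum of the right hand sides is
\begin{equation}\label{eq:parabolic}
\omega\mu^{-2}\big(|H|^2+\kappa m|b|^2+(\kappa-1)m^2Y^2\big).
\end{equation}
We shall let $\omega$ depend on $w$ as well. This allows us to use \eqref{eq:parabolic} where $u_t$ is large and \eqref{eq:elliptic} where it is small.

\begin{proof}[Proof of Theorem \ref{thm:explicit}]
The lower bound on $s$ says that $q(s)>\max\{3/p',2(n-1)/n\}$. Choose $q$ strictly between these two numbers, so that $1<q<2$. Put $\eps=1-q/q(s)\in(0,1)$. Let $u\in\cS$, and set $h=|D^2u|/\mu$ in $P$. Then
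$$W_s^q=f^{q-1+\eps}h^q,\qquad |w|\le Cfh .$$
It suffices to show that $W_s^q$ is locally integrable. Fix $\phi\in C_0^\infty(Q_1)$. Constants may depend on $n,p,s,q$ and $\phi$.

\emph{Step 1.} We claim that
\begin{equation}\label{eq:wenergy}
\int_{P\cap\{w\ne0\}}\mu^{p-2}|w|^{\eps-1}|Dw|^2\phi^2\,dz\le C .
\end{equation}
The quotient $w_\ell=(u(x,t+\ell)-u(x,t))/\ell$ is locally Lipschitz, and it is bounded uniformly in $\ell$ by (R3). It solves $(w_\ell)_t=\diverg(\mathbf a_\ell Dw_\ell)$, where the matrices $\mathbf a_\ell$ are symmetric, nonnegative and uniformly bounded, and $\mathbf a_\ell\to\mathbf a$ in $P$. Test with $\phi^2g(w_\ell)$, where $g(\tau)=\tau(\tau^2+\delta)^{(\eps-1)/2}$. We have
$$g'(\tau)\ge\eps(\tau^2+\delta)^{(\eps-1)/2},\qquad g(\tau)^2/g'(\tau)\le|\tau|^{1+\eps}/\eps .$$
Young's inequality gives $\int\phi^2g'(w_\ell)\la\mathbf a_\ell Dw_\ell,Dw_\ell\ra\,dz\le C$. Now let $\ell\to0$ and $\delta\to0$, and use Fatou's lemma.

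\emph{Step 2.} For $\delta>0$, define the following functions of $(f,w)$:
$$\rho=(w^2+f^{2/q})^{1/2},\qquad y=\frac{f^{2/q}}{\rho^2},\qquad \omega=\frac f{f+\delta}\,f^{1+\eps}\rho^{q-2}.$$
Then $\omega\le1$, $|\omega_w|\le C\omega/\rho$, and
$$\kappa:=\frac{f\omega_f}{\omega}=\frac\delta{f+\delta}+1+\eps-\frac{2-q}q\,y\in\Big[2-\frac2q,\,3\Big].$$
Here $2-\frac2q>\frac{n-2}{n-1}$, and $\kappa\ge1+\frac\eps2$ when $y\le\frac\eps2$. Let $\zeta=\zeta(y)$ be smooth, equal to $1$ for $y\le\frac\eps4$ and to $0$ for $y\ge\frac\eps2$. In $P$, consider the field
$$\mathcal J=\omega\mu^{-2}(D^2uDu-\Delta uDu)+\zeta\,\omega\,wf^{-1}\nu,\qquad |\mathcal J|\le C\omega h .$$

We first compute $\diverg\mathcal J$ with $w$ frozen. Where $y\le\frac\eps4$, the result is \eqref{eq:parabolic}, which is at least $c\,\omega h^2$. Where $y>\frac\eps4$, the result is
$$\omega\mu^{-2}\big(\Gamma_\kappa+O(|\xi||D^2u|)\big)$$
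by \eqref{eq:div1} and \eqref{eq:div2}, including the term from differentiating $\zeta$ in $f$. By \eqref{eq:elliptic}, this is at least $c\,\omega h^2-C\omega w^2/f^2$. In this region $\omega w^2/f^2\le f^{\eps-1}\rho^q\le C$.

The terms in which the derivative falls on $w$ are bounded by
$$C\omega h\,|Dw|/\rho+C\omega f^{-1}|Dw|\,\mathbf 1_{\{y\le\eps/2\}} .$$
For $y\le\frac\eps2$ we have $\rho\le\sqrt2|w|\le Cfh$, so the second term is bounded by a multiple of the first. By Young's inequality,
\begin{equation}\label{eq:divJ}
\diverg\mathcal J\ge c\,\omega h^2-C-C\omega\rho^{-2}|Dw|^2 .
\end{equation}
Since $f\le\rho^q$, $qp'>3$ and $\rho$ is locally bounded,
$$\omega\rho^{-2}\le\mu^{p-2}\mu f^\eps\rho^{q-4}\le\mu^{p-2}\rho^{\,qp'-4+q\eps}\le C\mu^{p-2}|w|^{\eps-1}.$$
Also $Dw=0$ a.e.\ in $P\cap\{w=0\}$. So the last term of \eqref{eq:divJ} is controlled by \eqref{eq:wenergy}.

\emph{Step 3.} We have $\omega\le\delta^{-1}f^{3-2/q}$ with $3-2/q>1$. Thus $\omega h^2$ is locally integrable by (R2). Multiply \eqref{eq:divJ} by $\phi^2\chi(\mu/\eta)$, with $\chi$ as in Section 2, and integrate by parts. The term containing $\chi'$ is at most $C\int_{\{0<\mu<\eta\}}\omega h^2\phi^2\,dz$, which tends to zero with $\eta$. The term containing $D\phi$ is absorbed by Young's inequality, since $\omega\le1$. Hence $\int_P\omega h^2\phi^2\,dz\le C$, uniformly in $\delta$. Letting $\delta\to0$, we get
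$$\int_Pf^{1+\eps}\rho^{q-2}h^2\phi^2\,dz\le C .$$
Where $fh\le f^{1/q}$, we have $W_s^q\le1$. Elsewhere $\rho\le Cfh$, and so $W_s^q\le Cf^{1+\eps}\rho^{q-2}h^2$. This completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:allp}}
Let $1<p<\infty$, and write $\beta=(p+s)/2$.

\begin{proof}[Proof of {\rm(i)}]
The argument is in the spirit of Lin's $W^{2,\eps}$ estimate \cite{Lin}. A $(\lambda,r)$-box is the product of a cube of side $r$ and a time interval of length $\lambda^{2-p}r^2$. We call such a box $R$ admissible if $u$ is $p$-parabolic and $\mu\le\lambda$ in the concentric box whose sides are all three times as long. Fix a $(1,1)$-box $R_0$. For $\delta>0$ let
$$M=\sup\int_{R_0\cap\{\mu>\delta\}}W_s^\gamma\,dz,$$
where the supremum is over all $u$ for which $R_0$ is admissible. By (R1), $M<\infty$. If $R$ is an admissible $(\lambda,r)$-box with $\lambda\le1$, scaling gives
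\begin{equation}\label{eq:box}
\int_{R\cap\{\mu>\delta\}}W_s^\gamma\,dz\le|R|\,(\lambda^\beta/r)^\gamma M .
\end{equation}
Put $\alpha=\frac12\min\{s+2,s+p\}>0$ and $c_n=3^{-n-2}$. Choose $\theta\in(0,1)$ such that $\theta^{-|p-2|/2}$ is an integer and $c_n\alpha\log(1/\theta)>\log3$.

Suppose first that $\mu\le\theta$ in $R_0$. Divide $R_0$ into $3^{n+2}$ boxes of type $(1,\frac13)$. Divide the central one further into $(\theta,r)$-boxes, where $r=\frac13\theta^{(p-2)/2}$ if $p\ge2$ and $r=\frac13$ if $p<2$. All these boxes are admissible, and $\theta^\beta/r=3\theta^\alpha$. By \eqref{eq:box}, the integral over $R_0\cap\{\mu>\delta\}$ is at most
$$3^\gamma\big(1-c_n+c_n\theta^{\alpha\gamma}\big)M .$$
The factor in front of $M$ equals $1$ at $\gamma=0$ and has negative derivative there.

Suppose next that $\mu>\theta$ somewhere in $R_0$. By (R1), there is an integer $N=N(n,p,s)$ such that $\mu\ge\theta/2$ in one of the $N^{n+2}$ boxes of type $(1,\frac1N)$ that partition $R_0$. In that box $W_s\le C$. By \eqref{eq:box}, the integral is at most $C+N^\gamma(1-N^{-n-2})M$.

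For small $\gamma>0$, both factors are less than $1$. Hence $M$ is bounded independently of $\delta$, and we let $\delta\to0$.
\end{proof}

\begin{proof}[Proof of {\rm(ii)}]
Fix $s_1$ with $\max\{-2,-p\}<s_1<-1$, and take $\gamma<1$ from (i) for $s_1$. Define $\vartheta\in(0,1)$ by $\frac1q=\frac\vartheta\gamma+\frac{1-\vartheta}2$, and put $\eps=\vartheta(-1-s_1)$. Every $s>-1-\eps$ can be written as $s=\vartheta s_1+(1-\vartheta)s_2$ with $s_2>-1$. Then $W_s=W_{s_1}^\vartheta W_{s_2}^{1-\vartheta}$, which lies in $L^q_\loc$ by (i), (R2) and H\"older's inequality.
\end{proof}

\begin{proof}[Proof of {\rm(iii)}]
Let $u\in\cS$. Since $W_s$ decreases in $s$, we may assume that $-1<s<p-2$. Then $2\beta/m\in(1,2)$. Put $V=V_s(Du)$ and $g=|w|\mu^{\beta-m}\mathbf 1_P$. In $P$, direct computation and \eqref{eq:elliptic} with $\kappa_0=1$ give
$$\tr\big((DV)^2\big)-(\diverg V)^2=\mu^{2\beta-2}\,\Gamma_{2\beta/m}\ge c|DV|^2-Cg^2,$$
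with constants independent of $s$. Outside $P$ we have $DV=0$ a.e.

For a.e.\ $t$, the field $V(\cdot,t)$ lies in $W^{1,2}_\loc$ by (R2). The left hand side above is the divergence of $DV(V-V_0)-(V-V_0)\diverg V$, for any constant vector $V_0$. Hence, for $\phi\in C_0^\infty(B_1)$,
$$\int\phi^2|DV|^2\,dx\le C\int\big(|D\phi|^2|V-V_0|^2+\phi^2g^2\big)\,dx .$$
The Sobolev--Poincar\'e inequality turns this into a reverse H\"older inequality. Gehring's lemma, in the form of Giaquinta and Modica \cite{GM}, gives $q_1=q_1(n,p)>2$ such that, for $2\le q\le q_1$,
$$\int_{B_{1/4}}|DV|^q\,dx\le C\Big(1+\int_{B_{3/4}}g^q\,dx\Big).$$
Here we also used $|V|\le1$. By (R3) and $|w|\le C\mu^{p-2}|D^2u|$, locally
$$g^q\le Cw^2\mu^{-qm/q(s)}\mathbf 1_P\le CW_{s'}^2,\qquad s'=p-2-\frac{qm}{q(s)} .$$
If $q<q(s)$, then $s'>-1$. Integrating in time and using (R2) finishes the proof.
\end{proof}

\end{document}
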